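\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\jp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[On the algebraic structure of $L^1$ full groups]
{On the algebraic structure of the $L^1$ full group of an ergodic
transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $L^1$ full group $[T]_1$ of an ergodic transformation $T$ as an
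abstract group. We compute its abelianization and deduce that neither $[T]_1$
nor the closure of its commutator subgroup has the automatic continuity
property. We find a summability condition that characterizes the products of
involutions in $[T]_1$, and show that five involutions always suffice. We also
describe all normal subgroups of $[T]_1$.
\end{abstract}

\section{Introduction}

The algebraic structure of the full group $[T]$ of an ergodic probability
measure preserving transformation $T$ is well understood. This group is simple
\cite{E}, and each of its elements is a product of three involutions \cite{Ry}.
Kittrell and Tsankov \cite{K-T} proved that it has the {\it automatic continuity
property}: every homomorphism from it to a separable topological group is
continuous. In Cantor dynamics, Matui \cite{Ma} showed that the topological full
group of a minimal homeomorphism has a simple commutator subgroup, and he
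computed its abelianization by means of the index and a signature.

Le Ma\^\i tre \cite{LM1} introduced a measurable counterpart of the topological
full group. This is the {\it $L^1$ full group} $[T]_1$, which consists of the
elements of $[T]$ with integrable cocycle. Using a theorem of Belinskaya
\cite{Be}, he showed that the abstract group $[T]_1$ determines $T$ up to flip
conjugacy. He also proved that the kernel of the index map $[T]_1\to\Z$ is the
{\it closure} of the commutator subgroup. This kernel is {\it topologically}
generated by involutions, and it is {\it topologically} simple but not simple.
The theory was extended to finitely generated groups and to flows in \cite{LM2}
and \cite{LM-S}.

These results leave the algebraic problem open: what are the commutator
subgroup, the subgroup generated by involutions, and the normal subgroups of
$[T]_1$, and is every homomorphism to a separable group continuous? To our
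knowledge, these questions have not been answered before. We answer them for
every ergodic $T$.

To each $U\in[T]_1$ we attach the {\it fluxes} $q_j(U)$, which count with signs
the jumps of $U$ of length at least $2^j$ over a given point. We prove that $U$
is a product of involutions if and only if it has index zero and
$\sum_j\|q_j(U)\|_1<\infty$. Five involutions are then enough (Theorem
\ref{involutions}). The condition fails for some periodic elements (Corollary
\ref{induced}).

Next, we show that the abelianization of $[T]_1$ is the product of three groups
(Theorem \ref{abelianization}). They correspond to the index, to a measurable
version of Matui's signature, and to the fluxes taken modulo summable sequences.
The last factor has no counterpart for topological full groups. It resembles the
logarithmic obstructions found by Kalton \cite{Ka} for commutators of trace-class
operators and by Figiel and Kalton \cite{F-K} for rearrangement-invariant
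functionals. It follows that automatic continuity fails for $[T]_1$ (Corollary
\ref{discontinuous}). It also fails for free actions of all finitely generated
groups with infinite abelianization (Theorem \ref{groups}).

In the last section, we classify the normal subgroups of $[T]_1$ by invariant
ideals of the measure algebra (Theorem \ref{normal}).

\medskip\noindent{\bf Background.} Let $(X,\mu)$ be a standard non-atomic
probability space and $T$ an ergodic invertible measure preserving
transformation. All sets and maps are Borel, and null sets are neglected. Each
$T$-orbit carries the order and the distance $|x-y|$ of $\Z$. The full group
$[T]$ consists of the bijections of the form $Ux=T^{c_U(x)}x$; they preserve
$\mu$. Put
$$\|U\|=\int|c_U|\,d\mu,\qquad G=[T]_1=\{U\in[T]:\|U\|<\infty\}.$$
The metric $\|UV^{-1}\|$ makes $G$ a Polish group. The {\it index} of $U\in G$ is
$I(U)=\int c_U\,d\mu$. We write $D$ for the subgroup generated algebraically by
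the commutators of $G$, and $\supp U=\{x:Ux\neq x\}$. An {\it involution} is an
element with $J^2=1$, and a {\it $3$-cycle} is an element with $\sigma^3=1$. If
$\mu(A)>0$, then $T_A$ is the induced transformation, extended by the identity,
and $n_A$ is the return time. Kac's formula gives $T_A\in G$ and $I(T_A)=1$.

We use three known results.

\begin{theorem}[\cite{LM1}]\label{LM}
The index is a homomorphism of $G$ onto $\Z$. Its kernel is connected and equals
the closure of $D$.
\end{theorem}

\begin{theorem}[\cite{K-S-T}]\label{KST}
A Borel graph of degree at most $d$ has a Borel maximal independent set and a
Borel colouring with $d+1$ colours.
\end{theorem}

\begin{theorem}[\cite{Al}]\label{Alpern}
Let $S$ be an aperiodic invertible measure preserving transformation of
$(X,\mu)$, and let $(\pi_k)_{k\geq1}$ be a probability vector with positive
entries. Then $X$ can be partitioned into $S$-towers of heights $k=1,2,\ldots$
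such that the tower of height $k$ has measure $\pi_k$.
\end{theorem}

By {\it mass transport} we mean the identity
$\int\sum_y\varphi(x,y)\,d\mu(x)=\int\sum_y\varphi(y,x)\,d\mu(x)$, where
$\varphi\geq0$ and $y$ runs over the orbit of $x$.

A point $e$ also names the {\it edge} from $e$ to $Te$. A pair of points $u,v$ of
one orbit {\it crosses} $e$ if $\min(u,v)\leq e<\max(u,v)$. The pairs $(x,Ux)$
are the {\it jumps} of $U$. By mass transport, the number of jumps crossing $e$
has integral $\|U\|$. Hence it is finite for $U\in G$.

\begin{definition}
Let $U\in G$ and $j\geq0$. The flux $q_j(U)(e)$ is the number of jumps of length
at least $2^j$ that cross $e$ to the right, minus the number of those that cross
$e$ to the left. We put $q(U)=(q_j(U))_{j\geq0}$.
\end{definition}

Fix sets $X=C_0\supset C_1\supset\ldots$ such that $C_{j+1}$ is a maximal subset
of $C_j$ whose points are at mutual distances at least $2^{j+1}$. If $a<b$ are
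consecutive points of $C_j$, we call $[a,b)$ a {\it block of level $j$}. Blocks
of different levels are regarded as different. By maximality, a block of level
$j+1$ is shorter than $2^{j+2}$ plus the maximal length of a block of level $j$.
So, by induction, every block $B$ of level $j$ satisfies
\begin{equation}\label{length}
2^j\leq|B|<2^{j+2}.
\end{equation}
Since $\mu(C_j)\leq2^{-j}$, the number $\ell(e)=\max\{j:e\in C_j\}$ is finite.
Set $w(e)=2^{\ell(e)}$. Distinct edges of one orbit satisfy
\begin{equation}\label{separated}
|e-e'|\geq\min(w(e),w(e')).
\end{equation}
Let $\rho(u,v)$ be the maximum of $w(e)$ over the edges crossed by $u,v$, with
$\rho(u,u)=0$. This is an ultrametric on each orbit, and (\ref{length}) gives
\begin{equation}\label{ultra}
|u-v|\leq8\rho(u,v).
\end{equation}

\section{Products of involutions}

This section is devoted to the following criterion.

\begin{theorem}\label{involutions}
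For $U\in G$, the following are equivalent:
\begin{enumerate}
\item $U$ is a product of involutions from $G$;
\item $I(U)=0$ and $\sum_j\|q_j(U)\|_1<\infty$;
\item $U$ is a product of five involutions from $G$ supported in $\supp U$.
\end{enumerate}
\end{theorem}

We first show that $q$ is additive up to a summable error. Then we treat the
transformations whose jumps are integrable with respect to $\rho$.

\medskip\noindent{\bf Fluxes}

\medskip\noindent
For points $u,v$ of $\Z$ or of one orbit, define an array $\jp uv$ indexed by the
pairs $(j,e)$, $j\geq0$. Its entry is $0$ unless $|u-v|\geq2^j$ and $u,v$ cross
$e$. In that case, the entry is $1$ if $u<v$ and $-1$ if $u>v$. Thus
$\jp vu=-\jp uv$ and $q(U)=\sum_x\jp x{Ux}$ on each orbit. We write $|\theta|$
for the sum of the absolute values of the entries of an array $\theta$.

\begin{lemma}\label{triangle}
$|\jp uv+\jp vz-\jp uz|\leq4\operatorname{diam}\{u,v,z\}$.
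\end{lemma}
\noindent\textsf{Proof.} Permuting $u,v,z$ changes the array at most by a sign,
so assume $u\leq v\leq z$. On the edges between $u$ and $v$, the entry is $-1$ if
$v-u<2^j\leq z-u$, and $0$ otherwise. These edges therefore contribute at most
$\sum_{2^j\leq z-u}2^j\leq2(z-u)$. The same holds for the edges between $v$ and
$z$.\hfill$\square$

\medskip
Let $\B$ be the additive group of all sequences $f=(f_j)_{j\geq0}$ in $L^1(X,\Z)$
such that $\sup_j2^{-j}\|f_j\|_\infty<\infty$, $\|f_j\|_1\to0$, and
$$\sum_j\Bigl(\|f_j-f_{j+1}\|_1+2^j\|f_j\circ T-f_j\|_1\Bigr)<\infty.$$
Let $\B_0=\{f\in\B:\sum_j\|f_j\|_1<\infty\}$. The group $\B/\B_0$ is clearly
torsion-free.

\begin{lemma}\label{flux}
If $U\in G$, then $q_0(U)$ is the constant $I(U)$, and $q(U)\in\B$. The map $q$
induces a homomorphism $\bar q:G\to\B/\B_0$.
\end{lemma}
\noindent\textsf{Proof.} Write $q_j=q_j(U)$ and $A_j=\{|c_U|\geq2^j\}$. A jump
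$(u,v)$ contributes $1_{u\leq e}-1_{v\leq e}$ to the signed count at $e$. Hence
$$q_j-q_j\circ T^{-1}=1_{A_j}-1_{UA_j}.$$
As $UA_0=A_0$, the function $q_0$ is constant, and its integral is $I(U)$ by mass
transport. The same formula gives
$\sum_j2^j\|q_j\circ T-q_j\|_1\leq\sum_j2^{j+1}\mu(A_j)\leq4\|U\|$. Mass
transport also gives
$$\|q_j\|_1\leq\int_{A_j}|c_U|\,d\mu,\qquad
\sum_j\|q_j-q_{j+1}\|_1\leq\|U\|.$$
An edge is crossed by at most $2^{j+1}$ jumps of length less than $2^j$, so
$|q_j|\leq|I(U)|+2^{j+1}$. Thus $q(U)\in\B$.

Finally, $q(V)+q(U)-q(UV)$ is the sum over $x$ of the arrays
$\jp x{Vx}+\jp{Vx}{UVx}-\jp x{UVx}$. Lemma \ref{triangle} and mass transport
yield
$$\sum_j\|q_j(UV)-q_j(U)-q_j(V)\|_1\leq4(\|U\|+\|V\|).\eqno\square$$

\medskip\noindent{\bf Five involutions}

\medskip\noindent
A transformation $P\in[T]$ with finite orbits is a product of two involutions of
$[T]$ that preserve these orbits. Indeed, choose a point $b$ in every $P$-orbit
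and take the maps $P^kb\mapsto P^{1-k}b$ and $P^kb\mapsto P^{-k}b$. For $P\in G$,
these involutions need not belong to $G$.

In the next proof, the fibres of $R$ and $L$ are the right and left branches of
the Cartesian tree of the sequence of jump sizes, in the sense of Vuillemin
\cite{V}. No knowledge of these trees is needed.

\begin{lemma}\label{tree}
Let $V\in[T]$ and $\int\rho(x,Vx)\,d\mu<\infty$. Then $V$ is a product of four
involutions from $G$ supported in $\supp V$.
\end{lemma}
\noindent\textsf{Proof.} Put $s(x)=\rho(x,Vx)$. Fix a Borel linear order $\prec$
on $X$ such that $s(x)<s(y)$ implies $x\prec y$. Set $R(x)=V^nx$ and
$L(x)=V^{-m}x$, where $n,m\geq1$ are the least integers with $V^nx\succeq x$ and
$V^{-m}x\succeq x$. Balls of $\rho$ are finite, so $s$ is unbounded in both
directions along every infinite $V$-orbit. Hence $R$ and $L$ are well defined and
have finite fibres. The ultrametric inequality gives
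\begin{equation}\label{centres}
\rho(x,V^{-1}R(x))\leq s(x),\qquad\rho(x,VL(x))\leq s(x).
\end{equation}

A non-empty fibre $R^{-1}(z)$ consists of the successive records met when going
backwards from $z$, as long as they are $\preceq z$. That is, it consists of
$$y_0=V^{-1}z,\quad y_1=L(y_0),\quad\ldots,\quad y_k=L(y_{k-1}),$$
where either $y_k=z$ is the greatest point of a finite $V$-orbit, or
$y_k\prec z\prec L(y_k)$. Define $\alpha\in[T]$ on each such fibre by
$\alpha y_i=y_{i-1}$ for $i\geq1$ and $\alpha y_0=y_k$. Then $R\circ\alpha=R$.

Put $\beta=V\alpha^{-1}$. We claim that $L\circ\beta=L$. For $i\geq1$ we have
$\beta y_{i-1}=Vy_i\prec y_i$, and so $L(\beta y_{i-1})=y_i=L(y_{i-1})$. It
remains to consider $\beta y_k=z$, with $y_k\neq z$. Then $L(y_k)\succ z$, while
all points of the $V$-orbit strictly between $L(y_k)$ and $z$ are
$\preceq y_k\prec z$. Hence $L(z)=L(y_k)$, which proves the claim.

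Thus $V=\beta\alpha$, where $\alpha$ and $\beta$ have finite orbits. Write each
of them as a product of two involutions preserving its orbits. Every such
involution $J$ preserves the $V$-orbits, and it preserves either $R$ or $L$. By
(\ref{ultra}) and (\ref{centres}), $|c_J(x)|\leq8(s(x)+s(Jx))$. Therefore
$J\in G$.\hfill$\square$

\medskip\noindent\textsf{Proof of Theorem \ref{involutions}.} The jumps of an
involution cancel in pairs, so all its fluxes vanish. Hence (1) implies (2) by
Lemma \ref{flux}. Clearly, (3) implies (1).

Assume (2), and write $q_j=q_j(U)$. The argument has three steps. (i) We single
out the jumps of $U$ whose $\rho$-size exceeds their length. (ii) We cancel these
jumps in pairs by one involution. (iii) We estimate the remaining ones and apply
Lemma \ref{tree}.

(i) Call a jump of length $l$ {\it short at $e$} if it crosses $e$ and $l<w(e)$.
If this jump crosses another edge $e'$, then $|e-e'|<l<w(e)$, and
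(\ref{separated}) gives
\begin{equation}\label{others}
w(e')<l.
\end{equation}
So a jump is short at no more than one edge $e$, and then its $\rho$-size is
$w(e)$. A jump $(x,Ux)$ that is nowhere short satisfies
$\rho(x,Ux)\leq|c_U(x)|$.

(ii) Consider the jumps that are short at $e$. The number of those going right
minus the number of those going left equals
$q_0(e)-q_{\ell(e)}(e)=-q_{\ell(e)}(e)$. Using the order of the orbit, pair the
jumps going right with the jumps going left until one of the two kinds is
exhausted. Exactly $|q_{\ell(e)}(e)|$ jumps remain unpaired. Do this for all $e$.

Let $J$ exchange $x$ and $x'$ whenever the jumps $(x,Ux)$ and $(x',Ux')$ are
paired, and fix all other points. Paired jumps cross a common edge, so
$|x-x'|\leq|c_U(x)|+|c_U(x')|$. Hence $J\in G$.

Put $V=UJ$. If the jumps from $x$ and $x'$ are paired at $e$, then $x$ and
$Vx=Ux'$ lie on the same side of $e$. Every edge between them differs from $e$
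and is crossed by one of the two paired jumps. By (\ref{others}),
$$\rho(x,Vx)\leq|c_U(x)|+|c_U(x')|.$$
All other jumps of $V$ are jumps of $U$. Sending each unpaired short jump to its
edge, we obtain by mass transport
\begin{equation}\label{estimate}
\int\rho(x,Vx)\,d\mu\leq2\|U\|+\sum_j2^j\int_{C_j}|q_j|\,d\mu.
\end{equation}

(iii) The sets $T^kC_j$, $0\leq k<2^j$, are disjoint. For each of these $k$,
telescoping gives
$$\int_{C_j}|q_j|\,d\mu\leq\int_{T^kC_j}|q_j|\,d\mu+\|q_j\circ T-q_j\|_1.$$
Summing over $k$, we get
$$2^j\int_{C_j}|q_j|\,d\mu\leq\|q_j\|_1+2^j\|q_j\circ T-q_j\|_1.$$
By (2) and Lemma \ref{flux}, the right-hand side of (\ref{estimate}) is finite.
So Lemma \ref{tree} applies to $V$. Since $U=VJ$ and both $V$ and $J$ are
supported in $\supp U$, statement (3) follows.\hfill$\square$

\begin{corollary}\label{induced}
(1) If $I(U)=0$ and $\int|c_U|\log^+|c_U|\,d\mu<\infty$, then $U$ is a product of
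five involutions from $G$.

(2) The periodic transformation $T_A^{-1}T$ is a product of involutions from $G$
if and only if $\int_An_A\log n_A\,d\mu<\infty$. This fails for some sets $A$.
\end{corollary}
\noindent\textsf{Proof.} By mass transport,
$$\sum_j\|q_j(U)\|_1\leq\int_{\supp U}|c_U|\,(1+\lfloor\log_2|c_U|\rfloor)\,d\mu,$$
with equality if all jumps go to the right. This gives (1). Since $\bar q(T)=0$,
it also gives the equivalence in (2). Finally, apply Theorem \ref{Alpern} with
$\sum_k\pi_k\log k=\infty$, and let $A$ be the union of the bases of the
towers.\hfill$\square$

\section{Abelianization}

In this section, we define a third homomorphism on $G$ and show that, together
with $I$ and $\bar q$, it gives the abelianization. Then we turn to automatic
continuity.

\medskip\noindent{\bf Signature}

\medskip\noindent
Let $H=H^1(T,\Z/2)$ be the group of measurable functions $X\to\Z/2$ modulo the
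coboundaries $g+g\circ T^{-1}$. Write $[E]$ for the class of $1_E$. The group $H$
is non-zero. Otherwise, the continuous endomorphism $g\mapsto g+g\circ T^{-1}$ of
the Polish group $L^0(X,\Z/2)$ would be onto, and hence open. Its kernel consists
of the constants, so every set $E$ with small $\mu(E\triangle TE)$ would have
measure close to $0$ or $1$. This contradicts the Rokhlin lemma.

If $E\cap TE=\emptyset$, let $\tau_E$ be the involution that exchanges $x$ and
$Tx$ for $x\in E$ and fixes all other points. The next lemma is a measurable
version of the signature of \cite{Ma}.

\begin{lemma}\label{signature}
There is a homomorphism $\sgn:G\to H$ such that $\sgn T=0$ and $\sgn\tau_E=[E]$.
\end{lemma}
\noindent\textsf{Proof.} Call a Borel family $\E$ of two-point subsets of orbits
{\it locally finite} if every edge is crossed by finitely many members. Then
every point lies in finitely many members. Let $[\E]\in H$ be the class of the
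function that counts, modulo $2$, the members $p$ with $\min p=x$. Clearly,
$[\E\triangle\E']=[\E]+[\E']$.

We claim that, for $V\in G$, the family $V\E$ is locally finite and
$[V\E]=[\E]$. Fix an edge $e$. Only finitely many members of $\E$ contain a point
whose $V$-jump crosses $e$. Any other member $p$ crosses $e$ if and only if $Vp$
does, and the points $\min p$ and $\min Vp$ lie on the same side of $e$. Hence
$V\E$ is locally finite. Moreover, the number $g(e)$ of members $p\in\E$ for
which the pair $\min p,\min Vp$ crosses $e$ is finite. Modulo $2$, the functions
defining $[\E]$ and $[V\E]$ differ by $g+g\circ T^{-1}$. This proves the claim.

For $U\in G$, let $\Inv U$ be the family of pairs whose order is reversed by $U$.
If $\{x,y\}\in\Inv U$, then either $y$ lies in the closed interval between $x$
and $Ux$, or the jump from $y$ crosses an edge adjacent to $Ux$. So every point
lies in finitely many members of $\Inv U$. A member crossing $e$ contains a point
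whose jump crosses $e$. Therefore $\Inv U$ is locally finite.

Put $\sgn U=[\Inv U]$. This is a homomorphism by the claim, because
$\Inv(UV)=\Inv V\,\triangle\,V^{-1}\Inv U$. Finally, $\Inv T=\emptyset$ and
$\Inv\tau_E=\{\{x,Tx\}:x\in E\}$.\hfill$\square$

\begin{theorem}\label{abelianization}
The homomorphism
$$\Phi=(I,\sgn,\bar q):G\longrightarrow\Z\times H^1(T,\Z/2)\times\B/\B_0$$
is onto, and its kernel is the commutator subgroup $D$. There is an absolute
constant $K$ such that every element of $D$ is a product of $K$ commutators.
\end{theorem}

The kernel and the image are treated in Propositions \ref{kernel} and
\ref{image}. We will use finite symmetric groups acting on disjoint finite sets,
as is customary for topological full groups (see \cite{Ma} and \cite{N}).

\begin{lemma}\label{patterns}
Let $V_1,\ldots,V_m\in G$ and $W(x)=\{V_1x,\ldots,V_mx\}$. There is a finite
partition of $X$, with the number of pieces bounded in terms of $m$, such that on
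each piece the sets $W(x)$ are pairwise disjoint and the relations $V_ix=V_kx$ do
not depend on $x$.
\end{lemma}
\noindent\textsf{Proof.} Join distinct points $x,y$ if
$W(x)\cap W(y)\neq\emptyset$. This graph has degree at most $m^2$. Colour it by
Theorem \ref{KST}, and subdivide the colour classes according to the
relations.\hfill$\square$

\medskip
Let $E$ be a non-null subset of one piece. Permuting all the sets $W(x)$,
$x\in E$, in the same way, we obtain a finite symmetric group. It lies in $G$,
since its cocycles are bounded at $V_ix$ by $2\sum_k|c_{V_k}(x)|$. We denote its
alternating subgroup by $\Alt(E,W)$.

An {\it invariant ideal} is a non-empty $G$-invariant family $\I$ of sets, taken
modulo null sets, that is closed under subsets and finite unions. We allow $\I$
to be zero or the whole measure algebra. The set
$G(\I)=\{U\in G:\supp U\in\I\}$ is a normal subgroup of $G$. By Theorem
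\ref{KST}, we can fix a partition $X=X_1\sqcup\ldots\sqcup X_5$ such that the
points of each $X_s$ are at mutual distances at least $3$.

\begin{proposition}\label{kernel}
There is an absolute constant $K$ such that every $U\in G(\I)$ with $\Phi(U)=0$
is a product of $K$ $3$-cycles from $G(\I)$.
\end{proposition}
\noindent\textsf{Proof.} Below, ``boundedly many'' refers to absolute constants.
Write $U\approx U'$ if $U(U')^{-1}$ is a product of boundedly many $3$-cycles
from $G(\I)$. These $3$-cycles form a conjugation-invariant set, so boundedly
many of them can be deleted from any places in a product.

(a) By Theorem \ref{involutions}, $U$ is a product of five involutions from
$G(\I)$. Let $J$ be one of them. Cut the set $\{x:x<Jx\}$ into pieces $E$ by Lemma
\ref{patterns}, applied to $1,J,T$. Then $E\cap TE=\emptyset$, and $J$ is the
product of its restrictions $J_E$ to the sets $E\cup JE$. Each $J_E\tau_E$ is a
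$3$-cycle from $G(\I)$. Cutting further, we see that $U\approx U'$, where $U'$ is
a product of boundedly many involutions $\tau_E$, with each $E\in\I$ contained in
some $X_s$.

(b) Let $E\subset X_s$ and $E'\subset X_{s'}$ belong to $\I$. If $s=s'$, then
$\tau_E\tau_{E'}=\tau_{E\triangle E'}$. In any case, $E\cup E'$ contains no three
consecutive edges, so the commutator of $\tau_E$ and $\tau_{E'}$ is a $3$-cycle
from $G(\I)$. We can therefore reorder the factors of $U'$ and get
$$U\approx\tau_{F_1}\cdots\tau_{F_5},\qquad F_s\subset X_s,\quad F_s\in\I.$$
Put $F=\bigcup_sF_s$; we may assume that $\mu(F)>0$. Since $2H=0$, the signature
vanishes on $3$-cycles. Hence $[F]=\sgn U=0$.

(c) Write $1_F=g+g\circ T^{-1}$ modulo $2$. Along an orbit, $g$ changes its value
exactly at the points of $F$. So $T_F$ maps $F^+=F\cap\{g=1\}$ onto
$F\setminus F^+$. (Compare the description of supports of involutions in
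\cite{LM1}.) Apply Lemma \ref{patterns} to $1,T,T_F,TT_F$. Cut $F^+$ into
boundedly many sets $E$, each contained in one piece, such that each of $E$ and
$T_FE$ lies in some $X_s$. By (b),
$$U\approx\prod_E\tau_E\,\tau_{T_FE}.$$
The factor corresponding to $E$ acts as an even permutation on disjoint sets of
at most four points. It is thus a product of two $3$-cycles from $G(\I)$. Hence
$U\approx1$.\hfill$\square$

\begin{proposition}\label{image}
For every $f\in\B$ there is $P\in G$ with $q(P)-f\in\B_0$.
\end{proposition}
\noindent\textsf{Proof.} We first make $f$ constant on blocks. Then we find room
for the required cycles, and finally we compute their fluxes.

(i) Let $h_j$ be constant on every block of level $j$ and equal to the value of
$f_j$ at the first point of the block. By (\ref{length}),
$\|h_j-f_j\|_1\leq2^{j+2}\|f_j\circ T-f_j\|_1$. These numbers are summable, so it
suffices to achieve $\sum_j\|q_j(P)-h_j\|_1<\infty$. We have $|h_j|\leq C2^j$ for
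some constant $C$. The functions $g_i=h_i-h_{i+1}$ are constant on blocks of
level $i$ and satisfy
$$\sum_i\|g_i\|_1<\infty,\qquad h_j=\sum_{i\geq j}g_i.$$

(ii) Put $M_j=\sum_{i\geq j}|g_i|$. This function is constant on blocks of level
$j$, and $M_j\leq M_0\in L^1$. For $j\geq1$, let $Y_j$ be the union of the blocks
of level $j$ that meet $\{M_{j-1}>2^{j-1}\}$. By (\ref{length}),
$\mu(Y_j)\leq8\mu\{M_0>2^{j-1}\}$, so $\sum_j2^j\mu(Y_j)<\infty$. Hence
$$t(x)=\max\bigl(\{0\}\cup\{j:x\in Y_j\}\bigr)$$
is finite, and $2^t$ is integrable. The block of level $t(x)$ containing $x$ will
be called {\it terminal}. The function $t$ is constant on it, so the terminal
blocks partition $X$. A terminal block of level $t$ is disjoint from $Y_{t+1}$.
Thus $M_t\leq2^t$ on it, and $M_t$ does not exceed its length.

Let $B$ be a block of level $i$ on which $t\leq i$. It is a union of terminal
blocks. Give it $|g_i(B)|$ labels. A terminal block of level $t$ lies in blocks
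carrying $M_t$ labels in total. So we can assign to these labels distinct points
of the terminal block.

Consider one label of $B=[a_0,a_r)$. Let $[a_{k-1},a_k)$, $1\leq k\leq r$, be the
terminal blocks in $B$, and let $p_k\in[a_{k-1},a_k)$ be the points with this
label. If $g_i(B)>0$, define $Pp_1=p_r$ and $Pp_{k+1}=p_k$ for $1\leq k<r$. If
$g_i(B)<0$, use the inverse cycle. Let $P$ fix the unlabelled points. The jumps
of one label have total length at most $2|B|$. Hence
$\|P\|\leq2\sum_i\|g_i\|_1$, and $P\in G$.

(iii) Up to the sign of $g_i(B)$, the contribution of the above label to $q(P)$
is the first of the arrays
$$\theta=\jp{p_1}{p_r}-\sum_{k=1}^{r-1}\jp{p_k}{p_{k+1}},\qquad
\theta'=\jp{a_0}{a_r}-\sum_{k=1}^r\jp{a_{k-1}}{a_k}.$$
To compare them, add $\jp{a_0}{p_1}+\jp{p_r}{a_r}$ to both terms of the
difference defining $\theta$, and use Lemma \ref{triangle}. The first term is
then within $8|B|$ of $\jp{a_0}{a_r}$. In the second term, split
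$\jp{p_k}{p_{k+1}}$ at $a_k$, and then merge $\jp{a_{k-1}}{p_k}$ with
$\jp{p_k}{a_k}$. Each of these two operations costs at most $4|B|$ in total. Thus
$|\theta-\theta'|\leq16|B|$.

By (\ref{length}), for each $e\in B$ we have
$\sum_j|\theta'(j,e)-1_{t(e)<j\leq i}|\leq2$. Summing over all labels and using
mass transport, we obtain
$$\sum_j\bigl\|q_j(P)-1_{t<j}\,h_j\bigr\|_1\leq18\sum_i\|g_i\|_1.$$
It remains to note that $\sum_{j\leq t}|h_j|\leq2C\,2^t$ is
integrable.\hfill$\square$

\medskip\noindent\textsf{Proof of Theorem \ref{abelianization}.} We have
$\Phi(T)=(1,0,0)$ and $\Phi(\tau_E)=(0,[E],0)$. The classes $[E]$ with
$E\cap TE=\emptyset$ generate $H$. By Proposition \ref{image}, $\Phi$ is onto.

The target is abelian, so $D\subset\ker\Phi$. For a $3$-cycle $\sigma\in G$,
choose an involution $J$ that fixes one point in each non-trivial $\sigma$-orbit
and exchanges the other two, with $\supp J\subset\supp\sigma$. Then
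$|c_J|\leq|c_\sigma|+|c_{\sigma^{-1}}|$, so $J\in G$. Moreover,
$\sigma=\sigma^{-2}=J\sigma J\sigma^{-1}$ is a commutator. Now apply Proposition
\ref{kernel} with $\I$ the whole measure algebra.\hfill$\square$

\medskip\noindent{\bf Automatic continuity}

\begin{corollary}\label{discontinuous}
Each of the Polish groups $G$ and $\overline D=\ker I$ has discontinuous
homomorphisms to the discrete groups $\Z/2$ and $\Q$. In particular, neither has
the automatic continuity property, and $\overline D$ is not perfect.
\end{corollary}
\noindent\textsf{Proof.} The group $H$ is a non-zero vector space over $\Z/2$.
The group $\B/\B_0$ is torsion-free, and it is non-zero by Corollary
\ref{induced}(2). So these groups have non-zero homomorphisms to $\Z/2$ and to
$\Q$, respectively. Composing them with $\Phi$, we get homomorphisms on $G$ that
are non-zero on $\ker I$. They are discontinuous on $\ker I$, since this group is
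connected by Theorem \ref{LM}.\hfill$\square$

\medskip
The fluxes give an obstruction for other acting groups as well. Let a finitely
generated group $\Gamma$ act freely on $(X,\mu)$, preserving $\mu$. Its $L^1$
full group $[\Gamma]_1$ consists of the bijections $Ux=\gamma_U(x)x$ for which
the word length of $\gamma_U$ is integrable. The integral of this length defines
its topology \cite{LM1}.

\begin{theorem}\label{groups}
If $\Gamma$ has infinite abelianization, then $[\Gamma]_1$ has a discontinuous
homomorphism to the discrete group $\Q$.
\end{theorem}
\noindent\textsf{Proof.} Take a homomorphism $\chi$ of $\Gamma$ onto $\Z$. The
functions $c_U=\chi\circ\gamma_U$ are integrable, and $c_{UV}=c_U\circ V+c_V$.
Put
$$Q_j(U)=\int_{\{|c_U|\geq2^j\}}c_U\,d\mu.$$
Apply Lemma \ref{triangle} to the integers $0$, $c_V(x)$, $c_{UV}(x)$, sum over
the edges, and integrate. This shows that $Q=(Q_j)$ is a homomorphism from
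$[\Gamma]_1$ to the vector space $\mathbb R^{\mathbb N}/\ell^1$. It vanishes on
the elements with bounded $c_U$.

Choose $S\in\Gamma$ with $\chi(S)=1$; it acts aperiodically. Apply Theorem
\ref{Alpern} to $S$ with $\sum_k\pi_k\log k=\infty$, and let $A$ be the union of
the bases. Then $P=S_A^{-1}S$ belongs to $[\Gamma]_1$, and
$Q(P)=-Q(S_A)\neq0$. The orbits of $P$ are the columns of the towers. Let $P_n$
equal $P$ on the towers of height greater than $n$ and the identity elsewhere.
Then $P_n\to1$. On the other hand, $PP_n^{-1}$ has a bounded cocycle, so
$Q(P_n)=Q(P)$. It remains to compose $Q$ with a $\Q$-linear functional that does
not vanish at $Q(P)$.\hfill$\square$

\section{Structure of normal subgroups}

We return to $G=[T]_1$. Le Ma\^\i tre \cite{LM1} showed that $\overline D$ is not
simple by using sets with non-integrable escape time. We now show that a normal
subgroup is determined, up to an abelian quotient, by the supports of its
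elements.

\begin{theorem}\label{normal}
A subgroup $M$ of $G$ is normalized by $D$ if and only if there is an invariant
ideal $\I$ such that
$$D\cap G(\I)\subset M\subset G(\I).$$
The ideal $\I$ is unique, and every such $M$ is normal in $G$. In particular,
$\I\mapsto D\cap G(\I)$ is a bijection between the invariant ideals and the
normal subgroups of $D$.
\end{theorem}
\noindent\textsf{Proof.} Suppose that the inclusions hold. Then
$[G,M]\subset D\cap G(\I)\subset M$, so $M$ is normal in $G$. For $E\in\I$, the
$3$-cycle formed by the triples $(x,Tx,T^2x)$, $x\in E\cap X_s$, lies in
$D\cap G(\I)$. The supports of these five $3$-cycles cover $E$. Hence $\I$ is
generated by the supports of the elements of $M$, and so it is unique.

Conversely, let $M$ be normalized by $D$. Let $\I$ consist of the sets covered by
finitely many sets $V(\supp U)$ with $U\in M$ and $V\in G$. This is an invariant
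ideal, and $M\subset G(\I)$. By Proposition \ref{kernel}, it suffices to show
that $M$ contains every $3$-cycle $\sigma\in G(\I)$.

Let $E$ contain one point of each non-trivial $\sigma$-orbit. Cutting $E$ into
finitely many parts, we may assume that $V^{-1}E\subset\supp U$ for some $U\in M$
and $V\in G$. Write $x'=V^{-1}x$ and
$$W(x)=\{x,\sigma x,\sigma^2x\}\cup\{T^ix',\,UT^ix':0\leq i\leq4\}.$$
Cutting again, we may assume that $E$ is a non-null subset of one piece of the
partition from Lemma \ref{patterns}. Since $|W(x)|\geq5$, the group $\Alt(E,W)$
is simple. It is contained in $D$, because it is generated by $3$-cycles.

Choose $1\leq i<k\leq4$ such that $T^ix'$ and $T^kx'$ differ from $Ux'$ for all
$x\in E$. Let $\kappa\in\Alt(E,W)$ be formed by the triples $(x',T^ix',T^kx')$.
Then $U\kappa U^{-1}\in\Alt(E,W)$. This element differs from $\kappa$, since it
moves $Ux'$ and $\kappa$ does not. Thus $\kappa^{-1}U\kappa U^{-1}$ is a
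non-trivial element of $M\cap\Alt(E,W)$. This intersection is normal in
$\Alt(E,W)$, so it is the whole group. In particular, $\sigma\in M$.
\hfill$\square$

\begin{corollary}
Neither $G$ nor $D$ has a minimal non-trivial normal subgroup.
\end{corollary}
\noindent\textsf{Proof.} By Theorem \ref{normal}, it is enough to show that every
non-zero invariant ideal $\I$ properly contains another one. Take a non-null set
$E\in\I$. Apply Theorem \ref{Alpern} to $T_E$ on $E$ with $\sum_kk\pi_k=\infty$,
and let $E'$ be the union of the bases. Then
$\int_E\operatorname{dist}(x,E')\,d\mu=\infty$. But the integral of
$\operatorname{dist}(x,E')$ over $VE'$ is at most $\|V\|$ for every $V\in G$.
Hence the invariant ideal generated by $E'$ does not contain $E$.
\hfill$\square$

\end{document}
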